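# Ground-State Magnetization of the Random-Field Ising Model in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The zero-temperature magnetization of the nearest-neighbor random-field Ising model on $\mathbb Z^d$ is proved to converge to its mean-field value as $d\to\infty$, for every symmetric field distribution and almost every disorder strength. For Gaussian fields the critical width is $(1+o(1))\sqrt{8/\pi}\,dJ$, the square-root law holds outside a shrinking window, and no jump exceeds $Cd^{-1/12}\ln d$. For bimodal fields the magnetization falls from nearly 1 to nearly 0 in a window of vanishing relative width. The randomly pinned ferromagnet stays ordered until nearly all its spins are frozen.

---

The random-field Ising model (RFIM) [1] loses its order at $T=0$ when the disorder is strong enough. From exact ground states of small samples, Swift, Bray, Maritan, Cieplak and Banavar [2] concluded that this happens differently for Gaussian and bimodal fields in four dimensions, as it does in mean-field theory [3]. Their work leaves three questions about the infinite lattice: 1) Where is the transition? 2) Does the Gaussian magnetization decline gradually while the bimodal one collapses? 3) What happens for other distributions, including their random-pinned (RP) model?

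In this note we answer these questions rigorously in high dimensions, up to errors that vanish as a power of $1/d$. The main step is a proof of long-range order up to the mean-field threshold. We discuss what remains open at the end.

We take $J=1/(2d)$ and let $(Av)_x$ be the average of $v$ over the neighbors of $x$. The Hamiltonian is

$$
\mathcal H_h(S)=-J\sum_{\langle xy\rangle}S_xS_y-\sum_xh_xS_x=-\tfrac12\langle S,AS\rangle-\langle h,S\rangle .
$$

The $h_x$ are independent with a common symmetric law, which may depend on $d$. The Gaussian model has standard deviation $h_r$, and the bimodal model has $h_x=\pm h_r$. In the RP model $h_x=\pm\infty$ with probability $p/2$ each, and $h_x=0$ otherwise.

In a finite volume there are a largest and a smallest ground state, and both increase with the boundary spins. Let $m_d$ be the decreasing limit of $\mathbb ES_0$ for the largest ground state in $\Lambda=[-2R,2R-1]^d$ with plus boundary conditions. Our lower bounds hold for every ground state with these boundary conditions, so they do not depend on how ties are broken.

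Put $r^t(u)=1$ if $u+t\ge0$, and $r^t(u)=-1$ otherwise. Mean-field theory selects the global minimizer $m\ge0$ of the even function

$$
U(t)=\int_0^t\big(v-\Phi(v)\big)\,dv,\qquad \Phi(t)=\mathbb E\,r^t(h_0).
$$

For $t\ge0$ we have $\Phi(t)=\mathbb P(|h_0|\le t)$.

Simulations since Ref. 2 support a common universality class for several distributions in three and four dimensions [4], and mean-field exponents in six and seven [5]. Formal expansions in $1/d$ are also available [6]. On the rigorous side, order is known for $d\ge3$ when the disorder is sufficiently weak [7,8], and uniqueness is known when it is strong [9]. These results do not locate the transition. For example, the percolation criterion in Ref. 9 requires a Gaussian width of order $d^2J$.

The closest analogue of our result is the theorem of Biskup and Chayes [10] for pure systems. It uses reflection positivity, which the random field destroys. Mean-field approximations of the free energy [11] do allow fields, but they cannot by themselves give order. They also hold for two-dimensional lattices of large range, where order is absent [12].

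Throughout, $L=\ln d$, and $d$ exceeds an absolute constant. The letters $c,C$ denote positive constants that do not depend on $d$.

**Theorem 1.** *Suppose that $0<\alpha\le m\le1$ and*

$$
U(t)-U(m)\ge\alpha(|t|-m)^2\quad(|t|\le4),\qquad \alpha m\ge d^{-1/4}L^3 . \tag{1}
$$

*Then*

$$
m(1-d^{-1/4})\le m_d\le m+(2/d)^{1/4}\alpha^{-1/2}.
$$

**Theorem 2.**

*(a) Let $h_x=h_r\omega_x$, where $\omega_x$ has any fixed symmetric law. For almost every $h_r>0$, the function $U$ has a unique minimizer $m\ge0$, and $m_d\to m$.*

*(b) In the Gaussian model put $h_*=\sqrt{2/\pi}$. Then*

$$
\sup_{h_r>0}|m_d-m|\le Cd^{-1/12}L ,
$$

*and the same bound holds for every jump of $m_d$ as a function of $h_r$. Moreover,*

$$
\begin{aligned}
|m_d/m-1|&\le Cd^{-1/24}&&\text{if } h_r\le(1-Cd^{-1/6}L^2)h_*,\\
m_d&=0&&\text{if } h_r>(1-\tfrac1{2d})h_* .
\end{aligned}
$$

*Here $m$ is continuous in $h_r$, and $m^2\sim(12/\pi)(1-h_r/h_*)$ as $h_r\uparrow h_*$.*

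*(c) In the bimodal model, $m_d\ge1-d^{-1/4}$ for $h_r\le\frac12-d^{-1/4}L^3$, and $m_d\le2d^{-1/8}$ for $h_r\ge\frac12+d^{-1/4}$.*

*(d) In the RP model, $1-d^{-1/4}\le m_d/(1-p)\le1$ for $1-p\ge2d^{-1/8}L^{3/2}$.*

The lower bound in Theorem 1 faces two obstacles. The ordered phase has a positive density of minority spins, so the usual Peierls contours are of no use. Also, a flat domain wall costs only about $1/d$ per site, less than the error $d^{-1/2}$ per site in our mean-field estimates. All errors must therefore be charged to the wall and none to the volume.

We follow Ding and Zhuang [8] in reversing spins and fields together. The change in ground-state energy is controlled by the coarse graining of Ref. 13; see Ref. 14 for another high-dimensional version. The additional ingredients are a variational definition of contours, blocks oriented to suit each contour, and a mean-field inequality localized on the contour.

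Spins with $|h_x|>1$ follow their fields. We may therefore truncate the fields at $\pm5$, which changes neither the ground states nor $U$ on $[-4,4]$. Define

$$
g(t)=\tfrac12(t+t^2),\qquad \mathcal D(v)=\frac1{2d}\sum_{\langle xy\rangle}(v_x-v_y)^2 .
$$

On $[-1,1]$,

$$
2g(t)-t=t^2,\qquad |g(t)|\le|t|,\qquad t^2-g(t)^2\ge\tfrac12(1-t)g(t)^2 . \tag{2}
$$

We begin with the upper bound, which needs only energies.

**Lemma 1.** *For every symmetric law, $0\le m\le1$ and $0<H\le1$,*

$$
Hm_d\le\max_{|t|\le2}\,[Ht-U(t)+U(m)]+\sqrt{2/d}. \tag{3}
$$

*Proof.* Make $\Lambda$ a torus, and let $e(H)$ be the expected maximum of $(-\mathcal H_h(S)+H\sum_xS_x)/|\Lambda|$. With $\phi=g(A)S$, Eq. (2) gives

$$
-\mathcal H_h(S)+H\sum_x S_x=\langle h+H+\phi,S\rangle-\tfrac12\|AS\|^2\le\sum_x\big(|h_x+H+\phi_x|-\tfrac12\phi_x^2\big).
$$

Replace each absolute value by its mean over $h_x$ at fixed $\phi_x$. By symmetrization and the contraction principle [15], the expected supremum of the error over $S$ is at most

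$$
2\,\mathbb E\max_S\langle\epsilon,g(A)S\rangle=2\,\mathbb E\|g(A)\epsilon\|_1\le|\Lambda|\sqrt{2/d},
$$

where the $\epsilon_x$ are independent signs. Since $\mathbb E|h_0+t|=\mathbb E|h_0|+t^2/2-U(t)$, we obtain

$$
e(H)\le\mathbb E|h_0|+\max_{|t|\le2}[Ht-U(t)]+\sqrt{2/d}.
$$

The trial state $r^m(h)$ gives $e(0)\ge\mathbb E|h_0|-U(m)$. The largest plus ground state has $\mathbb ES_x\ge m_d$ at every site. Using it as a trial state gives $e(H)\ge e(0)+Hm_d-o(1)$ as $R\to\infty$. ∎

Under the first condition of (1), Eq. (3) gives $m_d\le m+H/(4\alpha)+\sqrt{2/d}/H$. The choice $H=2\alpha^{1/2}(2/d)^{1/4}$ proves the upper bound in Theorem 1. This step also applies when $m=0$.

We turn to the lower bound. Set

$$
k=\lceil L^2\rceil,\qquad \kappa=d^{-1/2}L^3 .
$$

Then (1) implies

$$
k\kappa\le2\alpha^2m^2/L,\qquad \kappa/\alpha\le md^{-1/4}. \tag{4}
$$

Let $a$ minimize $U(t)+\kappa t$ on $[0,m]$, and let $b$ minimize $U(t)-\kappa t$ on $[m,4]$. By (1), both lie within $\kappa/\alpha$ of $m$. Put $\mu=\Phi(a)$ and $\delta=\Phi(b)-\Phi(a)$. The one-sided derivatives at $a$ and $b$ give

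$$
a+\kappa\le\mu\le\mu+\delta\le b-\kappa,\qquad \delta\le2\kappa/\alpha . \tag{5}
$$

Call a field value $u$, or a site carrying it, *weak* if $|u|\le3m/4$. We have $\int_0^m\Phi\ge m^2/2$ and $\Phi(m)\le m$, so a site is weak with probability $p_0\ge m/3$.

The next lemma estimates the energy of a single spin. The variable $z$ records a downward deviation from $r^a$ or an upward deviation from $r^b$.

**Lemma 2.** *There is a function $N(u,\psi)$, 5-Lipschitz in $\psi\in\mathbb R$, with $N(u,\mu)=0$ and $\mathbb EN(h_0,\psi)=0$, that has the following property. Let $|\psi|\le3$. Suppose that $z=0$, or $z=-1$ and $u\ge-a$, or $z=1$ and $u<-b$. Put*

$$
\varepsilon(u,\psi,z)=\tfrac12(\psi-\mu)^2-2z(u+\psi)-2\delta\,\mathbf 1_{z=1}.
$$

*Then*

$$
\begin{aligned}
\varepsilon+N\ge{}&\kappa|z|+\frac{\alpha m^2}{100}\mathbf 1\{|\psi|<\tfrac78m\}-\frac{9\kappa}m\mathbf 1\{u\text{ weak},\ \psi<0\}\\
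&+\frac m8\mathbf 1\{u\text{ weak},\ |\psi|\ge\tfrac78m,\ (1+2z)\psi<0\}.
\end{aligned}\tag{6}
$$

*Proof.* Define

$$
w(u,\psi)=2(\tfrac\kappa2-u-\psi)_+\mathbf 1_{u\ge-a}+2(\tfrac\kappa2+u+\psi+\delta)_+\mathbf 1_{u<-b}.
$$

By (5), $w(u,\mu)=0$. In each allowed case,

$$
\varepsilon\ge\kappa|z|+\tfrac12(\psi-\mu)^2-w .
$$

On the last event in (6), this inequality holds with $m/8$ to spare. Indeed, if $\psi\ge7m/8$ and $z=-1$, then $w=0$ and $2(u+\psi)\ge m/4$. If $\psi\le-7m/8$ and $z=0$, then $w\ge m/4$.

Next let $\tilde U(\psi)=\frac12(\psi-\mu)^2-\mathbb Ew(h_0,\psi)$. If $t=\psi-\kappa/2\le a$, then $\mathbb Ew=\int_t^a(\Phi(a)-\Phi)$, and hence

$$
\tilde U=U(t)-U(a)-\tfrac\kappa2(a-t)+\tfrac12(\mu-a-\tfrac\kappa2)^2 .
$$

If $t=\psi+\delta+\kappa/2\ge b$, then $\mathbb Ew=\int_b^t(\Phi-\Phi(b))$, and hence

$$
\tilde U=U(t)-U(b)-\tfrac\kappa2(t-b)+\tfrac12(b-\Phi(b)-\tfrac\kappa2)^2 .
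$$

Between these ranges $w=0$. The definitions of $a$ and $b$ show that $\tilde U\ge0$ for $\psi\ge\kappa/2$. In the first range, (1) and $U(a)-U(m)\le\kappa(m-a)$ also give $\tilde U\ge\alpha(|t|-m)^2-3\kappa$. With (4), it follows that

$$
\tilde U(\psi)\ge\frac{\alpha m^2}{100}\mathbf 1\{|\psi|<\tfrac78m\}-3\kappa\,\theta(\psi),\qquad 
\theta(\psi)=\min\Big\{1,\frac{8(-\psi)_+}{7m}\Big\}.
$$

Now take

$$
N=w-\mathbb Ew-3\kappa\,\theta(\psi)\big(p_0^{-1}\mathbf 1\{u\text{ weak}\}-1\big).
$$

This gives (6). Its Lipschitz constant is at most $4+C\kappa/m^2\le5$. ∎

We next describe the geometric data that a contour will produce. Distances are measured in $\ell^1$. A set is *$j$-connected* if any two of its points are joined within the set by steps of length at most $j$.

A *labeling* is a map $\sigma:\mathbb Z^d\to\{\pm1\}$ equal to $+1$ outside a finite set. Its boundary $\partial\sigma$ consists of the bonds with unequal labels, so $\mathcal D(\sigma)=2|\partial\sigma|/d$. For a set $I$ of $k$ directions, an *$I$-block* is a set of $2^k$ sites with $x_i\in\{2j_i,2j_i+1\}$ for $i\in I$ and all other coordinates fixed.

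A *pattern* consists of such a set $I$, a labeling $\sigma$ constant on $I$-blocks, a finite set $W$, and a function $f$ with values $0,\pm2$ supported in $W$. Let $\Gamma$ be the union of $W$ and the endpoints of $\partial\sigma$. We require that $\Gamma$ be nonempty and $5k$-connected, and that it come within distance 1 of $\{te_1:0\le t\le5k|\Gamma|\}$. The *size* of the pattern is

$$
n=\lceil|W|+\mathcal D(\sigma)\rceil ,
$$

so that $|\Gamma|\le dn$.

Fix the spins outside $\Lambda$ to be $r^a(h_x)$. With these spins held fixed, let $E_0$ be the ground-state energy as a function of the fields in $\Lambda$. For a pattern, define

$$
u=\sigma h,\quad r=r^a(u),\quad y=r^b(u)-r,\quad \phi=g(A)(\mu\sigma+f),\quad \psi=\sigma\phi,\quad V_+=\{\sigma f=2\},
$$

where products are taken site by site. For a fixed pattern, $\mathbb Er_x=\mu$ and $\mathbb Ey_x=\delta$. Put

$$
B=\frac1d\sum_{xx'\in\partial\sigma}(r_xr_{x'}-2y_x-2y_{x'}),\qquad \mathbb EB=(\tfrac12\mu^2-2\delta)\mathcal D(\sigma).
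$$

Five fluctuating quantities will appear:

$$
Z_0=E_0(h)-E_0(\sigma h),\qquad Z_1=\sum_xN(u_x,\psi_x),
$$

$$
Z_2=\langle\sigma(r-\mu),Af\rangle,\qquad Z_3=2\langle y-\delta,A\mathbf 1_{V_+}\rangle,\qquad Z_4=B-\mathbb EB .
$$

**Lemma 3.** *For each $\Lambda$, with probability at least $1-1/d$, every pattern satisfies*

$$
\sum_{i=0}^4|Z_i|\le Cd^{-1/2}L^{5/2}\,n .
$$

*Proof.* We use the bounded-differences inequality [15] in the following form. Consider at most $e^q$ centered functions of independent variables, where $q\ge1$. Suppose that, for each function, the squares of the largest changes caused by single variables sum to at most $v$. Then

$$
\text{all are at most }C\sqrt{vq}\text{ in modulus, except with probability }2e^{-q}. \tag{7}
$$

*Locating points.* Order any list of points of $\Gamma$ by a walk around a spanning tree. The path from the origin through this list has length at most $16k|\Gamma|\le d^2n$. There are at most $[2e(1+dn/j)]^{dj}$ vectors in $\mathbb Z^{dj}$ of norm at most $d^2n$. Hence, for $K\ge1$, the number of possible lists of at most $n/K$ points, over all patterns of size $n$, is at most

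$$
\exp\big(Cnd\ln(dK)/K\big). \tag{8}
$$

*The labeling and $Z_0$.* Fix three directions in $I$. For $\ell\ge1$, enlarge the blocks to dyadic boxes of side $2^\ell$ in these three directions. Let $\sigma_\ell$ be the majority value of $\sigma$ in each box, with ties resolved as $+1$. Thus $\sigma_1=\sigma$.

In a three-dimensional box with sides comparable to $s$, the minority sign occupies at most $Cs$ sites per boundary bond [16]. Therefore

$$
|\{\sigma_\ell\ne\sigma_{\ell+1}\}|\le C2^\ell dn .
$$

The same inequality shows that two boxes adjacent in the first chosen direction, and with different majorities, together contain at least $c4^\ell2^k$ bonds of $\partial\sigma$. The list of such pairs determines $\sigma_\ell$. Each pair is specified by one point of $\Gamma$ and one bit, so (8) applies with $K=c4^\ell2^k/d$.

Now $2^k$ exceeds every fixed power of $d$. Thus $\sigma_\ell\equiv1$ unless $n\ge4^\ell d^{100}$. In that case there are at most $e^{q_\ell}$ possibilities for $(I,\sigma_\ell)$, where

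$$
q_\ell=nd^{-10}3^{-\ell}\ge d^{70}n^{1/5}.
$$

Condition on the fields outside $\Lambda$ and on those where $\sigma_\ell=\sigma_{\ell+1}$. By symmetry, $E_0(\sigma_{\ell+1}h)-E_0(\sigma_\ell h)$ is then centered. Each remaining field changes it by at most 20. Applying (7) with $q=2q_\ell$ and summing over $\ell$ gives

$$
|Z_0|\le Cn\sum_{\ell\ge1}\sqrt{d^{-9}(2/3)^\ell}\le Cnd^{-4}.
$$

*The term $Z_4$.* It vanishes when $\sigma\equiv1$. Changing $h_x$ changes it by at most $6/d$ times the number of bonds of $\partial\sigma$ at $x$. Thus (7) applies with $v=Cn$ and $q=q_1$, giving $|Z_4|\le Cnd^{-4}$.

*Counting all patterns.* Given $\sigma$, explore $W$ by steps of length at most $5k$, starting from the endpoints of $\partial\sigma$. If $\sigma\equiv1$, start from a point of $W$ near the axis, for which there are at most $Ckdn$ choices.

The exploration tests at most $(d+1)n(2d+1)^{5k}$ sites, and at most $n$ tests succeed. Including the choices of $I$, $\sigma$ and $f$, there are at most $\exp(CnL^3)$ patterns of size $n$.

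*The terms $Z_1,Z_2,Z_3$.* Each has the form

$$
Z(v)=\sum_xN_x(h_x,v_x),\qquad v=v^\sigma+\pi(A)f' .
$$

The functions $N_x$ depend only on $\sigma$. They are centered, 5-Lipschitz in $v_x$, and zero at $v_x=0$. Also $|\pi(t)|\le|t|$ on $[-1,1]$, and $f'$ is $f$ or $\mathbf 1_{V_+}$.

For $Z_2$ and $Z_3$ we have $v^\sigma=0$. For $Z_1$ we have $v=\phi-\mu\sigma$ and $v^\sigma=\mu(g(A)-1)\sigma$. Since $(1-g(t))^2\le C(1-t)$, in all cases $\|v\|^2\le Cn$.

Let $\eta=d^{-1/2}L$, and let $\Pi$ be the spectral projection of $A$ onto $\{|t|>\eta\}$. The spectral measure of $A$ at a site is the law of an average of $d$ independent cosines. Hoeffding's inequality therefore gives

$$
\|\Pi\mathbf 1_{\{0\}}\|^2\le2e^{-L^2/2}.
$$

We approximate $\Pi f'$ by Maurey's sampling argument [17]. Draw $j=\lfloor n/d^{10}\rfloor$ independent uniform points $x_i\in W$, and put

$$
\hat f=\frac{|W|}j\sum_if'(x_i)\mathbf 1_{\{x_i\}} .
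$$

Take $\hat f=0$ if $j=0$ or $W$ is empty. The mean of $\|\Pi(f'-\hat f)\|^2$ is at most $16nd^{10}e^{-L^2/2}\le\eta^2n$. For $j=0$ this follows from the triangle inequality.

For each pattern fix a sample attaining this bound, and set $\hat v=v^\sigma+\pi(A)\Pi\hat f$. As $\|\pi(A)(1-\Pi)\|\le\eta$, we have

$$
\|v-\hat v\|\le3\eta\sqrt n .
$$

The sum defining $Z(\hat v)$ converges almost surely, and (7) extends to it by taking limits. Applying (7) over all patterns of size $n$ gives

$$
|Z(v)-Z(\hat v)|\le C\eta L^{3/2}n .
$$

If $n<d^{10}$, then $\hat v=0$. Otherwise (8) shows that there are at most $\exp(nd^{-8})$ possible pairs $(\sigma,\hat f)$. A further use of (7) gives $|Z(\hat v)|\le Cnd^{-4}$.

The failure probabilities above have exponents at least $nL^3$ for $n\ge1$, at least $nd^{-8}$ for $n\ge d^{10}$, or at least $d^{70}n^{1/5}$. Their sum over $n$ and $\ell$ is less than $1/d$. ∎

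Let $S$ be any ground state in $\Lambda$ with the boundary spins $r^a(h)$. Call $x$ *$\sigma$-regular* if

$$
r^a(\sigma_xh_x)\le\sigma_xS_x\le r^b(\sigma_xh_x).
$$

Reversing an irregular spin makes it regular. A weak site is regular exactly when $S_x=\sigma_x$. The following statement is deterministic.

**Lemma 4.** *If the origin is not regular for the labeling $+1$, then some pattern satisfies $\sum_i|Z_i|\ge\kappa n/2$.*

*Proof. Choosing a contour.* Let $\lambda$ minimize

$$
\mathcal D(\lambda)+\#\{x\text{ weak}:S_x\ne\lambda_x\}
$$

over all labelings. Resetting $\lambda$ to $+1$ outside $\Lambda$ increases neither term. A minimizer therefore exists, and we take it to be $+1$ there.

A *contour* is a $4k$-connected component of the finite set formed by the $\lambda$-irregular sites and the endpoints of $\partial\lambda$. The bonds of $\partial\lambda$ in a contour $\gamma$ meet every plaquette an even number of times. They are thus the boundary of a labeling $\lambda^\gamma$, equal to $+1$ outside $\Lambda$, and $\lambda=\prod_\gamma\lambda^\gamma$.

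By hypothesis, either the origin lies in a contour or $\lambda^\gamma_0=-1$ for some $\gamma$. So some contour meets both closed halves of the first coordinate axis. Among these, choose the contour $\gamma$ that reaches farthest along the positive half.

Let $\mathcal N$ be the $2k$-neighborhood of $\gamma$. It is connected and meets no other contour, so every other $\lambda^{\gamma'}$ is constant on it. That constant is $+1$, since otherwise $\gamma'$ would meet the axis beyond $\gamma$ on both sides. Hence $\lambda=\lambda^\gamma$ on $\mathcal N$.

For a labeling $\tau$ that agrees with $\lambda^\gamma$ beyond distance $k+3$ from $\gamma$, put

$$
\mathcal C(\tau)=\mathcal D(\tau)+\#\{x\in\mathcal N\text{ weak}:S_x\ne\tau_x\}.
$$

Substituting $\tau$ for $\lambda$ on $\mathcal N$ and using minimality, we get

$$
\mathcal C(\tau)\ge\mathcal C(\lambda^\gamma). \tag{9}
$$

*Choosing a pattern.* Let $I$ consist of the $k$ directions containing the fewest bonds of $\partial\lambda^\gamma$. Let $\sigma$ be the majority value of $\lambda^\gamma$ on $I$-blocks. It equals $+1$ outside $\Lambda$, because $\Lambda$ is a union of blocks.

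In a hypercube, the minority sign occupies at most as many sites as there are boundary bonds [16]. Changing one label changes $\mathcal C$ by at most 5. Hence

$$
|\{\sigma\ne\lambda^\gamma\}|\le\tfrac k2\mathcal D(\lambda^\gamma),\qquad \mathcal C(\sigma)\le3k\,\mathcal C(\lambda^\gamma). \tag{10}
$$

Let $W$ consist of $\{\sigma\ne\lambda^\gamma\}$ and the $\lambda$-irregular sites of $\gamma$. Let $V$ be the set of $\sigma$-irregular sites in $\mathcal N$. Then $V\subset\Lambda$ and

$$
V\subset W\subset V\cup\{\sigma\ne\lambda^\gamma\}.
$$

Obtain $T$ from $S$ by reversing the spins in $V$, and put $f=S-T$.

Every point of $\gamma$ lies within distance 1 of $\Gamma$, and every point of $\Gamma$ lies within distance $k+1$ of $\gamma$. Thus $\Gamma$ is $5k$-connected. It satisfies the condition on the axis because $\gamma$ meets both halves of it. So $(I,\sigma,W,f)$ is a pattern, and (10) gives

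$$
n/2\le|W|+\mathcal D(\sigma)\le|V|+4k\,\mathcal C(\lambda^\gamma). \tag{11}
$$

*Comparing energies.* The configuration $\sigma T$ has the prescribed boundary spins, so it is a trial state for the fields $\sigma h$. Therefore

$$
Z_0\ge\mathcal H_h(S)-\mathcal H_{\sigma h}(\sigma T)=-\langle h+AT,f\rangle-\tfrac12\langle f,Af\rangle-\frac1d\sum_{xx'\in\partial\sigma}T_xT_{x'} .
$$

On $\mathcal N$ we have $\sigma T=r+\xi$ with $0\le\xi\le y$. Across a bond of $\partial\sigma$, this implies

$$
-T_xT_{x'}\ge r_xr_{x'}-y_x-y_{x'} .
$$

Treating $V_+$ and $V\setminus V_+$ separately, we also find

$$
-\langle A(\sigma\xi),f\rangle\ge-2\langle y,A\mathbf 1_{V_+}\rangle-\frac1d\sum_{xx'\in\partial\sigma}(y_x+y_{x'}).
$$

Indeed, at a site of $V\setminus V_+$, neighbors with the same label contribute nonnegatively. Consequently

$$
Z_0+Z_2+Z_3-Z_4\ge G-2\delta|V_+|-2\delta\mathcal D(\sigma), \tag{12}
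$$

where

$$
G=\tfrac12\mu^2\mathcal D(\sigma)-\langle h+\mu A\sigma,f\rangle-\tfrac12\langle f,Af\rangle .
$$

Write $F=\mu\sigma+f$. Expanding the squares and using $2g(A)-A=A^2$ gives the identity

$$
G=Q+\sum_x\big[\tfrac12(\phi_x-\mu\sigma_x)^2-(h_x+\phi_x)f_x\big],\qquad Q=\tfrac12\langle F,(A^2-g(A)^2)F\rangle .
$$

All terms are local and vanish where $F=\mu$, so the expansion may be done on a large torus. By (2), $Q\ge\mathcal D(\phi)/4$. With $z=\sigma f/2$, we obtain

$$
G-2\delta|V_+|\ge\tfrac14\mathcal D(\phi)+\sum_x\varepsilon(u_x,\psi_x,z_x). \tag{13}
$$

Since $|\phi|\le3$, Lemma 2 applies at every site.

*Using minimality.* Let $\tau=\operatorname{sign}\phi$, with $\operatorname{sign}0=+1$. Beyond distance $k+3$ from $\gamma$ we have $\phi=\mu\sigma=\mu\lambda^\gamma$, so (9) applies to $\tau$.

Let $M_1$ count the sites with $|\phi_x|<7m/8$. Let $M_2$ count the remaining weak sites of $\mathcal N$ at which $S_x\ne\tau_x$. At a weak site of $\mathcal N$ we have $1+2z_x=\sigma_xS_x$. Thus $M_2$ counts exactly the last event in (6).

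A bond of $\partial\tau$ either touches a site counted by $M_1$, or $\phi$ changes by at least $7m/4$ across it. Hence

$$
\mathcal C(\tau)\le5M_1+M_2+\frac{64}{49m^2}\mathcal D(\phi).
$$

At a weak site with $\psi_x<0$, the labels $\sigma_x$ and $\tau_x$ differ, so $S_x$ disagrees with one of them. There are at most $\mathcal C(\sigma)+\mathcal C(\tau)$ such sites. Combining these facts with (6), (12) and (13) gives

$$
\sum_i|Z_i|\ge\kappa|V|+\frac{\alpha m^2}{500}\mathcal C(\tau)-\frac{9\kappa}m\big(\mathcal C(\sigma)+\mathcal C(\tau)\big)-2\delta\,\mathcal C(\sigma).
$$

By (5), (9), (10) and $\alpha\le m$, the negative terms total at most $48k\kappa\,\mathcal C(\tau)/\alpha$. By (4), this is at most $\alpha m^2\mathcal C(\tau)/1000$. Also $\alpha m^2/1000\ge4k\kappa$. Using (9) and (11), we conclude that

$$
\sum_i|Z_i|\ge\kappa\big(|V|+4k\,\mathcal C(\lambda^\gamma)\big)\ge\kappa n/2 . \qquad ∎
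$$

*Proof of Theorem 1.* Since $\kappa=d^{-1/2}L^3$, the conclusions of Lemmas 3 and 4 are incompatible for large $d$. With probability at least $1-1/d$, every ground state with boundary spins $r^a(h)$ therefore has $S_0\ge r^a(h_0)$.

Every ground state with plus boundary conditions dominates the smallest of these. Uniformly in $\Lambda$, it satisfies

$$
\mathbb ES_0\ge\Phi(a)-2/d\ge a\ge m-\kappa/\alpha\ge m(1-d^{-1/4}).
$$

The upper bound was proved after Lemma 1. ∎

*Proof of Theorem 2.* Parts (a) and (b) will follow from the estimate

$$
U(t)-U(m)\ge c\,(t^2-m^2)^2\qquad(|t|\le4), \tag{14}
$$

where we may take $c\le1$. Its right side is at least $c(|t|-m)^4$. Equation (3) with $H=d^{-3/8}$ then gives $m_d\le m+Cd^{-1/8}$.

The right side of (14) is also at least $cm^2(|t|-m)^2$. Theorem 1 therefore applies with $\alpha=cm^2$ whenever $m\ge Cd^{-1/12}L$. For smaller $m$ we use $m_d\ge0$, which follows from symmetry and monotonicity.

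(a) Substitute $t=h_r\sqrt{2s}$. Then $U/h_r=h_rs-Y(s)$, where $Y$ depends only on the law of $\omega$. The function

$$
\Psi(h_r)=\min_{s\ge0}[h_rs-Y(s)]
$$

is finite and concave, hence twice differentiable almost everywhere. At such a point put $s_*=\Psi'(h_r)$. For small $\zeta$,

$$
h_rs-Y(s)\ge\Psi(h_r+\zeta)-\zeta s\ge\Psi(h_r)+\zeta(s_*-s)-C\zeta^2 .
$$

For $s$ in a bounded set, take $\zeta$ to be a small multiple of $s_*-s$. This proves uniqueness of the minimizer and gives (14), with a constant depending on the law and on $h_r$.

(b) We check (14) uniformly for $h_r<h_*$. For $1/4\le h_r<h_*$, the ratio

$$
\frac{\Phi(t)}t=\frac{h_*}{h_r}\int_0^1e^{-t^2v^2/2h_r^2}\,dv
$$

has derivative with respect to $t^2$ between $-C$ and $-c$ on $0\le t\le4$. It equals 1 at $t=m$. Integrating $U'=t(1-\Phi(t)/t)$ gives (14). The same formula shows that $m^2$ is comparable to $1-h_r/h_*$, and gives the stated asymptotics.

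For $h_r<1/4$ we have $m>0.9$ and $\Phi(m/2)-m/2>0.4$. Concavity of $\Phi$ on $[0,\infty)$ then gives $U(t)-U(m)\ge c(|t|-m)^2$, which implies (14).

It remains to prove that $m_d$ vanishes at large $h_r$. We use a cavity recursion of the self-avoiding-walk type [18], with untruncated fields of maximal density $\rho=h_*/(2h_r)$.

Delete a set $K\subset\Lambda$ of sites. Let $\Delta_K(x)$ be the supremum, over additional deterministic fields, of the probability that the plus and minus ground states differ at $x$. Put $\Delta_K(x)=1$ outside $\Lambda$.

Regard the spin at $x$ as a parameter $s\in[-1,1]$, and differentiate the optimal energy of the other spins with respect to $s$. This shows that the spin at $x$ follows the sum of its own field and the cavity field

$$
\chi^\pm=\frac J2\int_{-1}^1\sum_{x'\sim x,\ x'\notin K}S^\pm_{x'}(s)\,ds .
$$

Here $S^\pm(s)$ are the ground states with $K\cup\{x\}$ deleted and the field $Js$ added at the neighbors of $x$. They are independent of $h_x$. The probability of disagreement is at most $\rho\,\mathbb E(\chi^+-\chi^-)$, so

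$$
\Delta_K(x)\le2J\rho\sum_{x'\sim x,\ x'\notin K}\Delta_{K\cup\{x\}}(x').
$$

Iteration bounds $\Delta_\emptyset(0)$ by a sum over self-avoiding walks leaving $\Lambda$, with weight $2J\rho$ per step. This sum tends to zero as $R\to\infty$ if $2J\rho(2d-1)<1$, that is, if $h_r>(1-\frac1{2d})h_*$. By symmetry $m_d$ is the limiting probability of disagreement, so it vanishes. The bound on jumps follows from the uniform estimate and the continuity of $m$.

(c) Here $U(t)=t^2/2-(|t|-h_r)_+$. For $h_r<1/2$, the first condition of (1) holds with $m=1$ and $\alpha=1/2-h_r$. For $h_r>1/2$, it holds with $m=0$ and $\alpha=1/2-1/(4h_r)$. Apply Theorem 1 in the first case and Lemma 1 in the second.

(d) Here $m=1-p$ and $U(t)-U(m)=\frac12(|t|-m)^2$. Apply Theorem 1 with $\alpha=m/2$. The upper bound holds because the frozen spins have mean zero. ∎

Table I collects the results for the three models. In conventional units, the Gaussian threshold is asymptotic to $\sqrt{8/\pi}\,dJ$ and the bimodal magnetization collapses at $(1+o(1))\,dJ$. The Gaussian statement does not require $m_d$ to be monotone, since the first and last losses of order both lie in the window of Theorem 2(b). For comparison, the numerical Gaussian thresholds of Ref. 5 are about $0.75$, $0.81$ and $0.85$ times the asymptotic value in $d=5$, $6$ and $7$.

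The contrast reported in Ref. 2 is thus a property of the infinite nearest-neighbor lattice when $d$ is large. Across a window of vanishing relative width, the bimodal model loses almost all its magnetization, while the Gaussian model loses a vanishing amount.

Our estimates do not resolve the interior of these windows. We have bounded any Gaussian jump but have not proved that it is zero, and we have not proved a literal discontinuity for bimodal fields. The required dimension is large, so the theorems do not decide the cases $d=3$ and $4$.

**REFERENCES**

1. Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
2. M. R. Swift, A. J. Bray, A. Maritan, M. Cieplak and J. R. Banavar, arXiv:cond-mat/9705289 (1997).
3. T. Schneider and E. Pytte, Phys. Rev. B **15**, 1519 (1977); A. Aharony, Phys. Rev. B **18**, 3318 (1978).
4. N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013); N. G. Fytas, V. Martín-Mayor, M. Picco and N. Sourlas, arXiv:1605.05072.
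5. B. Ahrens and A. K. Hartmann, arXiv:1010.2911.
6. E. Kierlik, M. L. Rosinberg and G. Tarjus, arXiv:cond-mat/9801060.
7. J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116**, 539 (1988).
8. J. Ding and Z. Zhuang, arXiv:2110.04531; J. Ding, Y. Liu and A. Xia, arXiv:2209.13998.
9. F. Camia, J. Jiang and C. M. Newman, arXiv:1804.01428; M. Aizenman and R. Peled, arXiv:1808.08351, Appendix A.
10. M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003).
11. V. Jain, F. Koehler and E. Mossel, arXiv:1802.06126; F. Augeri, arXiv:1903.08021.
12. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
13. J. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).
14. M. Bassan, S. Gilboa and R. Peled, arXiv:2309.06437.
15. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chapters 2, 6 and 11.
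16. B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).
17. G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle (École Polytechnique, 1980–81).
18. D. Weitz, Proc. 38th ACM STOC, 140 (2006); D. Gamarnik, D. A. Goldberg and T. Weber, Math. Oper. Res. **39**, 229 (2014). For the RFIM see T. Helmuth, H. Lee, W. Perkins, M. Ravichandran and Q. Wu, arXiv:2108.11889.

**TABLE I**

| Model | Limit of $m_d$ | Order proved for | Strong disorder |
|---|---|---|---|
| Gaussian | largest root of $m=\operatorname{erf}\big(m/(\sqrt2h_r)\big)$ | $h_r\le(1-Cd^{-1/6}L^2)h_*$ | $m_d=0$ for $h_r>(1-\frac1{2d})h_*$ |
| Bimodal | $1$ for $h_r<\frac12$, $0$ for $h_r>\frac12$ | $h_r\le\frac12-d^{-1/4}L^3$ | $m_d\le2d^{-1/8}$ for $h_r\ge\frac12+d^{-1/4}$ |
| RP | $1-p$ | $1-p\ge2d^{-1/8}L^{3/2}$ | $m_d\le1-p$ |

Table Caption: Proved behavior at $T=0$ for large $d$, with $J=1/(2d)$, $L=\ln d$ and $h_*=\sqrt{2/\pi}$.
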